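\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\allowdisplaybreaks
\newcommand{\XX}{\mathbb X}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cE}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\ls}{\lesssim}
\DeclareMathOperator{\diam}{diam}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf\Large Packing Maximal Operators and Weak Hardy Spaces on Spaces of
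Homogeneous Type: Atoms, $K$-Functionals, and Necessary and Sufficient
Conditions for Calder\'on--Zygmund Operators
\footnotetext{2020 {\it Mathematics Subject Classification}. Primary 42B30;
Secondary 42B20, 42B25, 46B70, 30L99.\endgraf
{\it Key words and phrases}. weak Hardy space, ball quasi-Banach function space,
packing, spline, $K$-functional, Calder\'on--Zygmund operator.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a ball quasi-Banach function space over a space $\XX$ of homogeneous
type, with Hardy space $H_X$ and weak Hardy space $WH_X$. Under a
non-degeneracy hypothesis weaker than the usual one, we determine exactly when
all Calder\'on--Zygmund operators of order $\epsilon$ map $H_X$ into the weak
space $WX$, and when all those with $T^*1=0$ map $H_X$ into $WH_X$. The answer
consists of two scalar conditions: a weak type bound for a packing maximal
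operator, and an $A_\infty$-type condition on indicator functions. Their
sufficiency requires no other hypothesis on $X$. We also compute the
$K$-functional of a general couple $(H_{X_0},H_{X_1})$ and characterize $WH_X$
by atoms, without vector-valued inequalities or associate spaces. These results
improve theorems of Sun, Yang, and Yuan. Already on $\mathbb R^n$, they cover
weighted spaces below the index range of those theorems, and Orlicz spaces of
exponential type.
\end{abstract}

\tableofcontents

\section{Introduction}

The Hardy spaces $H^p(\mathbb R^n)$ of Fefferman and Stein \cite{FS} have weak
counterparts, which appear in two classical problems. Fefferman, Rivi\`ere, and
Sagher \cite{FRS} obtained them by real interpolation between Hardy spaces and
$L^\infty$. Liu \cite{Liu} showed that they are the right target for singular
integrals with $\epsilon$-H\"older kernels at the critical exponent
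$p=n/(n+\epsilon)$. Their atomic theory goes back to R.~Fefferman and Soria
\cite{FSo}.

Sawano et al.\ \cite{SHYY} replaced $L^p$ by a ball quasi-Banach function space
$X$, and the corresponding weak Hardy spaces on $\mathbb R^n$ were studied in
\cite{ZWYY,WYYZ}. On spaces of homogeneous type \cite{CW}, the splines and
wavelets of Auscher and Hyt\"onen \cite{AH} made it possible to dispense with
reverse doubling; see \cite{He} for $H^p$ and \cite{YHYY} for $H_X$. In this
setting, Sun, Yang, and Yuan \cite{SYY} characterized $WH_X$ by atoms,
identified $(H_X,L^\infty)_{\theta,\infty}$, and proved that
$\epsilon$-Calder\'on--Zygmund operators map $H_X$ to $WX$, and to $WH_X$ when
$T^*1=0$. Write $\cM$ for the Hardy--Littlewood maximal operator, $\omega$ for
the upper dimension, and $\eta$ for the regularity of the splines. Their
hypotheses are as follows.
\begin{itemize}
\item[(H1)] The Fefferman--Stein vector-valued inequality holds on $X^{1/t}$ for
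all $t<p_-$, where $p_->\omega/(\omega+\eta)$.
\item[(H2)] A convexification of $X$ is a Banach space, and $\cM$ is bounded on a
suitable power of its associate space.
\item[(H3)] $p_-=\omega/(\omega+\epsilon)$, and a weak type vector-valued
inequality holds on $X^{1/p_-}$.
\item[(H4)] The quasi-norm of $X$ is absolutely continuous, or a uniform version
of (H2) holds.
\end{itemize}
The characterization by bounded atoms uses (H1), the interpolation theorem uses
(H1) and (H2), and the theorems on operators use all four.

Conditions like (H1) and (H2) are now much better understood. For Banach
function spaces on $\mathbb R^n$, Sawano, Izuki, and Noi \cite{SIN} proved that
the vector-valued inequality is equivalent to the boundedness of $\cM$ on both
$X$ and $X'$. By a theorem of Rutsky, so is the boundedness on $X$ of all
Calder\'on--Zygmund operators; see Nieraeth \cite{Nie}, who also gives sufficient
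conditions for weak type bounds. Lerner \cite{Ler} proved that the bound on $X'$
follows from that on $X$ if $X$ has finite concavity. For the Lorentz scale on
spaces of homogeneous type, see Zhu et al.\ \cite{ZAYYY}. The results of
\cite{SIN,Ler} remove redundancies among the hypotheses, but they keep the
boundedness of $\cM$ on prescribed convexifications of $X$. As we shall see,
this is not necessary. We know of no earlier characterization of the bound
$H_X\to WX$ for general $X$.

In this article, we obtain one by replacing $\cM$ with a smaller operator
$\cN_\alpha$. It measures a level set by the disjoint balls that can be packed
into it, a ball $B$ having the weight $\mu(B)(\diam B)^\alpha$. Let $\beta$ be
the smoothness of the test functions in the grand maximal function $f^*$. Our
main result, Theorem \ref{t:cz}, says that the above bounds hold for all
$\epsilon$-Calder\'on--Zygmund operators if
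\begin{equation}\label{e:intro}
\cN_\epsilon:X\to WX\quad\text{and}\quad
\|\one_E\|_X\le\tfrac12\|\one_{\{\cM\one_E>\kappa\}}\|_X
\ \text{ for some $\kappa\in(0,1)$ and all $E$}.
\end{equation}
Both conditions are also necessary as soon as $\cN_\beta$ is bounded on $X$.
Some hypothesis of this kind is needed for necessity, because $H_X$ may be
trivial. Conditions (H1) and (H3) imply \eqref{e:intro}, but the converse fails.
For example, for the weight $|x_1|^a$ on $\mathbb R^n$ with $0<a\le\epsilon$, the
true critical exponent is $(n+a)/(n+\epsilon)$, whereas the approach through
$\cM$ requires $p\ge(n+na)/(n+\epsilon)$.

The same operator governs the other two problems. Theorem \ref{t:int} gives
\[
K(t,f;H_{X_0},H_{X_1})\sim K(t,f^*;X_0,X_1)
\]
for two unrelated spaces $X_0$ and $X_1$ satisfying scalar maximal bounds.
Theorem \ref{t:at} gives the atomic characterization of $WH_X$ when $\cN_\beta$
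is bounded on $WX$, together with a converse.

Several classical ideas enter the proofs. The splines of \cite{AH} are averages
of indicators of random cubes, and we use their refinement equation to lift a
distribution to a martingale. Atoms then come from the stopping time argument of
martingale theory \cite{Herz}; the passage between random dyadic and ordinary
Hardy spaces goes back to Davis \cite{Dav}. Proposition \ref{p:cf} is an
inequality in the spirit of Coifman and Fefferman \cite{CF}. The proof of
necessity uses random signs, a paraproduct as in \cite{DJ}, and the
Coifman--Rochberg function \cite{CR}.

Section \ref{s:pre} contains the definitions and the martingale construction.
Section \ref{s:N} introduces $\cN_\alpha$ and compares our assumptions with
(H1)--(H4). Sections \ref{s:at}, \ref{s:int}, and \ref{s:cz} treat atoms,
interpolation, and operators. Section \ref{s:app} deals with weighted Lebesgue
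spaces and Orlicz spaces.

We end with some conventions. We write $a\ls b$ if $a\le Cb$ with $C$ independent
of the functions, sets, and balls involved, and $a\sim b$ if $a\ls b\ls a$. A
constant is \emph{structural} if it depends only on $\XX$ and the fixed
smoothness and decay exponents. The support of a function is the set where it is
nonzero. We put $V(x,y):=\mu(B(x,d(x,y)))$. Results of \cite{SYY} are numbered
as in its arXiv version.

\section{Preliminaries}\label{s:pre}

\subsection{Spaces of Homogeneous Type}

Our setting is that of \cite{SYY}. The quasi-metric satisfies
$d(x,z)\le A_0[d(x,y)+d(y,z)]$, and balls are open. The measure $\mu$ is Borel
regular, vanishes on points, and satisfies $0<\mu(2B)\le C_\mu\mu(B)<\infty$ for
all balls $B$. We put $\omega:=\log_2C_\mu$. We assume $\diam\XX=\infty$, so that
$\mu(\XX)=\infty$, and fix $x_0\in\XX$.

We freely use the standard bounds for the uncentered operator $\cM$, Lebesgue's
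differentiation theorem, and the following form of Vitali's lemma. Given
$\Lambda\ge1$, any finite family of balls has a subfamily with disjoint
$\Lambda$-dilates such that each original ball lies in $3A_0^2\Lambda B'$ for a
selected ball $B'$ of no smaller radius.

Call $B=B(z,r)$ \emph{tight} if it contains a point $y$ with $d(y,z)\ge r/3$. Then
$r/3\le\diam B\le2A_0r$. Every ball equals, as a set, a tight ball: replace $r$
by $\min\{r,2\sup_{y\in B}d(y,z)\}$.

Let $\eta\in(0,1]$ be the exponent in Lemma \ref{l:spl} below. By
\cite[Corollary 4.2]{AH}, each ball $B$ of radius $r$ has a cutoff $\chi_B$ with
$\one_B\le\chi_B\le\one_{2A_0B}$ and
$|\chi_B(y)-\chi_B(y')|\ls[d(y,y')/r]^\eta$. For a tight ball $B$, with $z$ and
$y$ as above, set
\begin{equation}\label{e:two}
\phi^1_B:=\chi_{B(z,r/(12A_0^2))},\qquad \phi^2_B:=\chi_{B(y,r/(12A_0^2))}.
\end{equation}
These functions have disjoint supports inside $2A_0B$, and each equals $1$ on a
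set of measure $\sim\mu(B)$.

The norm $\|\varphi\|_{\cG(x,r,\beta,\gamma)}$ is the least $C$ such that
\[
|\varphi(y)|\le CG(y),\qquad
|\varphi(y)-\varphi(y')|\le C\Big[\frac{d(y,y')}{r+d(x,y)}\Big]^\beta G(y)
\quad\text{if }d(y,y')\le\frac{r+d(x,y)}{2A_0},
\]
where $G(y):=[\mu(B(x,r))+V(x,y)]^{-1}[r/(r+d(x,y))]^\gamma$. Fix
$\beta,\gamma\in(0,\eta)$, and let $\cG$ be the closure of $\cG(x_0,1,\eta,\eta)$
in $\cG(x_0,1,\beta,\gamma)$. The space $C^\eta_{\rm b}$ of $\eta$-H\"older
functions with bounded support is dense in $\cG$ \cite[Proposition 2.7]{SYY}. For
$f\in\cG'$, let
\[
f^*(x):=\sup\{|\langle f,\varphi\rangle|:\ \varphi\in\cG,\
\|\varphi\|_{\cG(x,r,\beta,\gamma)}\le1\text{ for some }r>0\}.
\]
This function is comparable to a lower semicontinuous variant
\cite[Lemma 5.9]{SYY}, so measurability causes no difficulty. If $f\in L^p$ with
$1\le p\le\infty$, then $|f|\ls f^*\ls\cM f$ a.e.

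An \emph{$\alpha$-bump} on a ball $B$ of radius $r$ is a function $\varphi$
supported in $B$ such that $\mu(B)|\varphi|\le1$ and
$\mu(B)|\varphi(y)-\varphi(y')|\le[d(y,y')/r]^\alpha$ for all $y,y'$. If
$\varphi\in C^\eta_{\rm b}$ is a $\beta$-bump on $B$, the definitions give
\begin{equation}\label{e:bump}
|\langle f,\varphi\rangle|\le C_\lambda\inf_{\lambda B}f^*\qquad(\lambda\ge1).
\end{equation}
Conversely, let $\|\varphi\|_{\cG(x,r,\beta,\gamma)}\le1$. Multiplying $\varphi$ by
$\chi_{B(x,r)}$ and by $\chi_{B(x,2^nr)}-\chi_{B(x,2^{n-1}r)}$, $n\ge1$, we obtain
\begin{equation}\label{e:ann}
\varphi=C\sum_{n\ge0}2^{-n\gamma}\varphi_n,
\end{equation}
where each $\varphi_n$ is a $\beta$-bump on a ball centered at $x$, and the sum is
finite on bounded sets.

\subsection{Ball Quasi-Banach Function Spaces}

A \emph{ball quasi-Banach function space} (BQBF space) is a quasi-normed space $X$
of measurable functions, modulo null functions, with three properties: it
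contains the indicators of balls; $|g|\le|f|$ implies $\|g\|_X\le\|f\|_X$; and
$0\le f_n\uparrow f$ implies $\|f_n\|_X\uparrow\|f\|_X$ (the Fatou property).
Functions outside $X$ have infinite quasi-norm. Put
\[
\|f\|_{X^p}:=\||f|^p\|_X^{1/p},\qquad
\|f\|_{WX}:=\sup_{t>0}t\|\one_{\{|f|>t\}}\|_X.
\]
These define BQBF spaces. The spaces $H_X$ and $WH_X$ consist of the $f\in\cG'$
for which $\|f\|_{H_X}:=\|f^*\|_X$, respectively $\|f\|_{WH_X}:=\|f^*\|_{WX}$, is
finite. By the Aoki--Rolewicz theorem \cite[Proposition 2.14]{SYY}, there is a
$\sigma\in(0,1]$ such that
\begin{equation}\label{e:AR}
\Big\|\sum_j|f_j|\Big\|_X^\sigma\le4\sum_j\|f_j\|_X^\sigma .
\end{equation}

\subsection{Spline Martingales}

The next lemma is \cite[Theorem 3.1]{AH}.

\begin{lemma}\label{l:spl}
There are constants $\delta\in(0,1/(2A_0))$, $L\ge1$, and $\eta\in(0,1]$ and, for
each $k\in\ZZ$, a $\delta^k$-separated set $\{x_Q\}_{Q\in\mathcal D_k}$ and
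functions $\{s_Q\}_{Q\in\mathcal D_k}$ such that
\[
\one_{B(x_Q,\delta^k/L)}\le s_Q\le\one_{B(x_Q,L\delta^k)},\qquad
\sum_{Q\in\mathcal D_k}s_Q=1,\qquad
|s_Q(y)-s_Q(y')|\ls[d(y,y')/\delta^k]^\eta,
\]
and each $s_Q$ is a finite sum $\sum_{Q'\in\mathcal D_{k+1}}p(Q,Q')s_{Q'}$.
\end{lemma}

We regard the index sets $\mathcal D_k$ as disjoint and call $Q\in\mathcal D_k$ a
\emph{node} of level $k(Q):=k$. Evaluation at $x_{Q'}$ gives
$p(Q,Q')=s_Q(x_{Q'})\ge0$, and hence $\sum_Qp(Q,Q')=1$. If $p(Q,Q')>0$, we call $Q$
a \emph{parent} of $Q'$ and $Q'$ a \emph{child} of $Q$. Put
\[
B^0_Q:=B(x_Q,L\delta^k),\quad B_Q:=6A_0^3B_Q^0,\quad
\mu_Q:=\int s_Q\,d\mu\sim\mu(B_Q),\quad m_Q(f):=\frac{\langle f,s_Q\rangle}{\mu_Q}.
\]
The quasi-triangle inequality shows that
\begin{equation}\label{e:nest}
k(Q')>k(Q)\ \text{ and }\ d(x_{Q'},x_Q)\le3A_0^2L\delta^{k(Q)}
\quad\Longrightarrow\quad B_{Q'}\subset B_Q.
\end{equation}
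This applies to every child $Q'$ of $Q$. For such a child, \eqref{e:bump} gives
\begin{equation}\label{e:mQ}
|m_Q(f)|+|m_{Q'}(f)|\ls\inf_{B_Q}f^*.
\end{equation}

Let $S_nf:=\sum_{Q\in\mathcal D_n}m_Q(f)s_Q$. Then
\begin{equation}\label{e:Sn}
\int\varphi\,S_nf\,d\mu=\langle f,S_n\varphi\rangle\to\langle f,\varphi\rangle
\qquad(f\in\cG',\ \varphi\in C_{\rm b}^\eta,\ n\to\infty).
\end{equation}
Indeed, $\|S_n\varphi-\varphi\|_\infty\ls\delta^{n\eta}$. The $\eta$-H\"older
seminorms of $S_n\varphi$ are bounded: for $d(y,y')\ge\delta^n$ use the last
estimate, and otherwise write
$S_n\varphi(y)-S_n\varphi(y')=\sum_Q[m_Q(\varphi)-\varphi(y)][s_Q(y)-s_Q(y')]$.
The supports stay in one ball and $\beta<\eta$, so $S_n\varphi\to\varphi$ in $\cG$.

For $x\in\XX$, the formula
\[
\PP_x(Q_k=P_k,\dots,Q_l=P_l):=p(P_k,P_{k+1})\cdots p(P_{l-1},P_l)\,s_{P_l}(x)
\]
is consistent under summation over $P_k$ and over $P_l$. By Kolmogorov's theorem,
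it defines a probability measure on the paths
$(Q_k)_{k\in\ZZ}\in\prod_k\mathcal D_k$, with expectation $\EE_x$. We discard the
null set of paths for which some $s_{Q_k}(x)$ or $p(Q_k,Q_{k+1})$ vanishes. Then
$x\in B^0_{Q_k}$ and $B_{Q_{k+1}}\subset B_{Q_k}$ for all $k$.

Let $d\nu:=d\PP_x\,d\mu(x)$ and $\mathcal F_k:=\sigma(Q_l:l\le k)$. Since
$\nu(Q_k=Q)=\mu_Q$, the measure $\nu$ is $\sigma$-finite on $\mathcal F_k$. Given
$\mathcal F_k$, on $\{Q_k=Q\}$, the point $x$ has the law $s_Q\,d\mu/\mu_Q$, and
$Q_{k+1}=Q'$ with probability $p(Q,Q')\mu_{Q'}/\mu_Q$. By the refinement equation,
for every $f\in\cG'$ the sequence
\[
f_k:=m_{Q_k}(f)
\]
is therefore a martingale. We have $S_kf(x)=\EE_xf_k$. For $Q\in\mathcal D_k$, put
\[
D_Qf(x):=\EE_x[\one_{\{Q_k=Q\}}(f_{k+1}-f_k)]
=\sum_{Q'}p(Q,Q')[m_{Q'}(f)-m_Q(f)]s_{Q'}(x).
\]
This function is supported in $B_Q^0$ and has integral zero. It vanishes if $Q$
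has only one child. Since $\diam\XX=\infty$, the set
$\cE_n:=\{Q:\ k(Q)<n,\ B_Q\subset B(x_0,n)\}$ is finite. Thus
\[
\Pi_nf:=\sum_{Q\in\cE_n}D_Qf
\]
defines a linear map $\Pi_n:\cG'\to C^\eta_{\rm b}$. Along every path,
$\{k:Q_k\in\cE_n\}$ is an interval of integers.

Finally, let $\Omega$ be measurable with $\mu(\XX\setminus\Omega)>0$. Put
$\cS(\Omega):=\{Q:\mu(B_Q\setminus\Omega)=0\}$, and let $\cW(\Omega)$ be the set
of nodes of $\cS(\Omega)$ having a parent outside $\cS(\Omega)$. Define
\[
\tau_\Omega:=\inf\{k:Q_k\in\cS(\Omega)\},\qquad
\Gamma_P(\Omega):=\{\tau_\Omega=k(P),\ Q_{k(P)}=P\}.
\]

\begin{lemma}\label{l:stop}
\begin{itemize}
\item[\rm(i)] The levels of the nodes $Q\in\cS(\Omega)$ for which $B_Q^0$ meets a
given bounded set are bounded below.
\item[\rm(ii)] The events $\Gamma_P(\Omega)$, $P\in\cW(\Omega)$, partition
$\{\tau_\Omega<\infty\}$, and $\PP_x(\Gamma_P(\Omega))$ is a constant multiple of
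$s_P(x)$. If $\Omega$ is open and $x\in\Omega$, then $\tau_\Omega<\infty$.
\item[\rm(iii)] $\sum_{P\in\cW(\Omega)}\one_{B_P^0}$ is bounded by a structural
constant.
\end{itemize}
\end{lemma}

\begin{proof}
If $k(Q)$ is very negative and $B_Q^0$ meets the given set, then $B_Q$ contains a
fixed bounded subset of $\XX\setminus\Omega$ of positive measure. This proves (i).

A path that enters $\cS(\Omega)$ stays there. Hence
$\PP_x(\Gamma_P(\Omega))=\sum_{Q\notin\cS(\Omega)}p(Q,P)s_P(x)$. Together with (i)
and the fact that $B_{Q_k}$ shrinks to $x$, this gives (ii).

Suppose that $P,P'\in\cW(\Omega)$, $B_P^0\cap B_{P'}^0\ne\emptyset$, and
$k(P')\ge k(P)+2$. By \eqref{e:nest}, every parent $Q$ of $P'$ has
$B_Q\subset B_P$ and so belongs to $\cS(\Omega)$, a contradiction. Thus at most
two levels occur at each point, and (iii) follows from separation and doubling.
\end{proof}

\section{The Packing Maximal Operator and Two Assumptions}\label{s:N}

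\begin{definition}
Let $\alpha>0$. For balls $B\subset R$, put
\[
\pi_\alpha(B,R):=\frac{\mu(B)}{\mu(R)}\Big(\frac{\diam B}{\diam R}\Big)^\alpha .
\]
For a measurable set $F$, let $\cP_\alpha(F;R):=\sup\sum_j\pi_\alpha(B_j,R)$, the
supremum being over finite families of disjoint balls $B_j\subset R$ with
$\mu(B_j\setminus F)=0$. The \emph{packing maximal function} of a measurable
function $u$ is
\[
\cN_\alpha u(x):=\sup_{R\ni x}\int_0^\infty\cP_\alpha(\{|u|>t\};R)\,dt .
\]
\end{definition}

The operator $\cN_\alpha$ is monotone and positively homogeneous. It decreases as
$\alpha$ increases, and it is a contraction on $L^\infty$. The function
$\cN_\alpha u$ is lower semicontinuous. If $B$ is tight, $|u|>t$ a.e.\ on $B$, and
$\lambda\ge1$, then
\begin{equation}\label{e:low}
\cN_\alpha u\gtrsim\lambda^{-\omega-\alpha}t\quad\text{on }\lambda B.
\end{equation}
For a measurable set $E$ and $t\in(0,1)$, write $E^{[t]}:=\{\cM\one_E>t\}$. Our two
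assumptions on a BQBF space $X$ are the following.

\begin{assumption}\label{a:weak}
For the given $\epsilon>0$, one has $\|\cN_\epsilon u\|_{WX}\ls\|u\|_X$ for all
$u\in X$.
\end{assumption}

\begin{assumption}\label{a:inf}
There is a $\kappa\in(0,1)$ such that
$\|\one_E\|_X\le\frac12\|\one_{E^{[\kappa]}}\|_X$ for all measurable $E$.
\end{assumption}

By the Fatou property, it suffices to check Assumption \ref{a:inf} for bounded
$E$. It implies $\one_\XX\notin X$. It also improves itself by a familiar
iteration; compare \cite{Ler2}.

\begin{lemma}\label{l:halo}
There is a structural $c_1\in(0,1)$ such that
$(E^{[s]})^{[t]}\subset E^{[c_1st]}$. Under Assumption \ref{a:inf}, there is a
$\vartheta>0$ such that $\|\one_E\|_X\le2t^\vartheta\|\one_{E^{[t]}}\|_X$ for all
$t\in(0,1)$.
\end{lemma}

\begin{proof}
Let $R$ be a ball containing a point $x\notin E^{[c_1st]}$, and let $B$ be a ball
meeting $R$ with $\mu(E\cap B)>s\mu(B)$. If $c_1$ is small, then
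$x\notin3A_0^2B$. So $B$ has smaller radius than $R$, and $B\subset3A_0^2R$. The
weak $(1,1)$ bound gives
\[
\mu(E^{[s]}\cap R)\ls s^{-1}\mu(E\cap3A_0^2R)\ls c_1t\mu(R).
\]
For small $c_1$, this proves the inclusion. Iteration gives
$\|\one_E\|_X\le2^{-n}\|\one_{E^{[t]}}\|_X$ for $t\le(c_1\kappa)^n$, the case $n=0$
being Lebesgue's theorem. Define $\vartheta$ by $(c_1\kappa)^\vartheta=1/2$.
\end{proof}

For a weight $w$, let $\cM_w$ be the maximal operator of the measure $w\,d\mu$.

\begin{lemma}\label{l:dom}
Let $0<s\le1$. If $\pi_\alpha(B,R)\le C[w(B)/w(R)]^{1/s}$ for all balls
$B\subset R$, then $\cN_\alpha u\le C[\cM_w(|u|^s)]^{1/s}$. In particular,
\[
\cN_\alpha u\ls[\cM(|u|^{s_\alpha})]^{1/s_\alpha},\qquad
s_\alpha:=\omega/(\omega+\alpha).
\]
\end{lemma}

\begin{proof}
Since $1/s\ge1$, we have $\cP_\alpha(F;R)\le C[w(F\cap R)/w(R)]^{1/s}$. Now use the
reverse Minkowski inequality
$\int_0^\infty\|\one_{\{|u|>t\}}\|_{L^s}\,dt\le\|u\|_{L^s}$ in
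$L^s(R,w\,d\mu)$. The special case follows from
\begin{equation}\label{e:dim}
(\diam B/\diam R)^\omega\ls\mu(B)/\mu(R),
\end{equation}
which is the doubling condition applied to a tight representation of $B$.
\end{proof}

We also need the median maximal function
\[
\mathfrak m u(x):=\sup\{t>0:\ \mu(B\cap\{|u|>t\})\ge\mu(B)/2
\text{ for some ball }B\ni x\},
\]
with $\sup\emptyset:=0$. Chebyshev's inequality gives
$\mathfrak mu\le[2\cM(|u|^s)]^{1/s}$ for every $s>0$.

\begin{proposition}\label{p:comp}
Let $X$ be a {\rm BQBF} space.
\begin{itemize}
\item[\rm(i)] If $\cM$ is bounded on $X^{1/t}$ for some $t>s_\beta$, then
$\mathfrak m$ is bounded on $X$, and $\cN_\beta$ is bounded on $X$ and on $WX$.
\item[\rm(ii)] If $\cM$ is bounded from $X^{1/s_\epsilon}$ to $WX^{1/s_\epsilon}$,
then Assumption \ref{a:weak} holds.
\item[\rm(iii)] If $\|(\sum_j(\cM g_j)^2)^{1/2}\|_{X^r}\ls
\|(\sum_j|g_j|^2)^{1/2}\|_{X^r}$ for some $r>0$, then Assumption \ref{a:inf} holds.
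\end{itemize}
\end{proposition}

\begin{proof}
In (i), H\"older's inequality shows that $\cM$ is bounded on $X^{1/t'}$ for all
$t'\le t$. A sublinear operator bounded on $X^{p_1}$ and $X^{p_2}$ is bounded on
$WX^p$ for $p_1<p<p_2$ \cite[Lemma 4.5]{SYY}. So $\cM$ is also bounded on
$WX^{1/s_\beta}$. Now (i) and (ii) follow from the pointwise bounds above.

For (iii), we adapt the proof of \cite[Proposition 4.8(ii)]{SYY}. Let $E$ be
bounded, $E_0:=E^{[1/2]}$, and $E_{n+1}:=E_n^{[1/(2C_\mu)]}$. These are increasing
open sets of finite measure. Given $x\in E_0$, take a ball centered at $x$ inside
$E_n$, and double it until the density of $E_n$ in it is at most $1/2$. This
density still exceeds $1/(2C_\mu)$, so the final ball lies in $E_{n+1}$. Hence
$\cM\one_{E_{n+1}\setminus E_n}\ge1/2$ on $E_0$. The hypothesis gives
$\sqrt N\,\|\one_E\|_X^{1/r}\ls\|\one_{E_N}\|_X^{1/r}$. Fix a large $N$. By Lemma
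\ref{l:halo}, $E_N\subset E^{[\kappa]}$ for some $\kappa$ independent of $E$.
\end{proof}

\section{Atomic Characterizations}\label{s:at}

A countable family of balls $\{B_{i,j}\}$, $i\in\ZZ$, is \emph{admissible} if
$\sum_j\one_{B_{i,j}}\le A$ for all $i$. We always give its balls tight radii
$r_{i,j}$, and constants may depend on $A$. The family is \emph{subordinate to
$u$} if, in addition, $|u|>2^i$ a.e.\ on $B_{i,j}$. \emph{Blocks} for the family
are functions $h_{i,j}$ with
\[
|h_{i,j}|\le2^i\one_{B_{i,j}},\qquad\int h_{i,j}\,d\mu=0.
\]
In the language of \cite{SYY}, a block is $2^i\|\one_{B_{i,j}}\|_X$ times an
$(X,\infty)$-atom. Put $\Theta:=\sup_i2^i\|\sum_j\one_{B_{i,j}}\|_X$.

\begin{theorem}\label{t:at}
Let $X$ be a {\rm BQBF} space.
\begin{itemize}
\item[\rm(i)] Suppose that $\cN_\beta$ is bounded on $WX$. Then every sum of blocks
for an admissible family with $\Theta<\infty$ converges in $\cG'$, and
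$\|\sum h_{i,j}\|_{WH_X}\ls\Theta$.
\item[\rm(ii)] If, moreover, $\one_\XX\notin X$, then every $f\in WH_X$ is a
structural constant times such a sum, with $A$ structural and
$\Theta\ls\|f\|_{WH_X}$.
\item[\rm(iii)] Suppose that $\|\one_{\bigcup2B_j}\|_X\ls\|\one_{\bigcup B_j}\|_X$
for all finite families of balls. If the estimate in {\rm(i)} holds for finite
families with $A=1$, then $\cN_\beta$ is bounded on $WX$.
\end{itemize}
\end{theorem}

The proof rests on three lemmas in which $X$ does not appear.

\subsection{Reconstruction}

\begin{lemma}\label{l:rec}
Let $\{B_{i,j}\}$ be subordinate to $u$. If $R$ is a ball of radius $\rho$,
$x\in R$, and $\alpha>0$, then
\begin{equation}\label{e:pack}
\sum_{B_{i,j}\subset R}2^i\mu(B_{i,j})r_{i,j}^\alpha
\ls\mu(R)\rho^\alpha\cN_\alpha u(x).
\end{equation}
Moreover, for all $x\in\XX$ and $r>0$,
\begin{equation}\label{e:osc}
\sum_{i,j}2^i\inf_{c\in\mathbb C}\int_{B_{i,j}}|\varphi-c|\,d\mu
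\ls\|\varphi\|_{\cG(x,r,\beta,\gamma)}\,\cN_\beta u(x).
\end{equation}
Consequently, if $\cN_\beta u\not\equiv\infty$, then every sum of blocks converges
in $\cG'$, and $(\sum h_{i,j})^*\ls\cN_\beta u$ everywhere.
\end{lemma}

\begin{proof}
Fix $i$ and apply Vitali's lemma, with $\Lambda=1$, to finitely many of the balls
$B_{i,j}\subset R$. By bounded overlap, those attached to a selected ball $B'$ of
radius $r'$ contribute $\ls\mu(B')(r')^\alpha$ to
$\sum_j\mu(B_{i,j})r_{i,j}^\alpha$. Hence this sum is
$\ls\mu(R)\rho^\alpha\cP_\alpha(\{|u|>2^i\};R)$. Multiplying by $2^i$ and summing
gives \eqref{e:pack}.

For \eqref{e:osc}, we may assume by \eqref{e:ann} that $\varphi$ is a $\beta$-bump
on $R=B(x,\rho)$. Only balls meeting $R$ contribute. Those with $r_{i,j}\le\rho$
lie in $3A_0^2R$, and each contributes
$\ls2^i\mu(B_{i,j})(r_{i,j}/\rho)^\beta/\mu(R)$. So \eqref{e:pack} applies to them.
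If $r_{i,j}>\rho$, then $x\in2A_0B_{i,j}$, and $2^i\ls\cN_\beta u(x)$ by
\eqref{e:low}. For each such $i$, the choice $c=0$ bounds the sum over $j$ by
$A2^i$. Summing the geometric series proves \eqref{e:osc}. The last assertion
follows because blocks have integral zero.
\end{proof}

\subsection{Decomposition}

\begin{lemma}\label{l:dec}
Let $f\in\cG'$ satisfy $\cN_\beta f^*\not\equiv\infty$. Put
$\Omega_i:=\{f^*>2^i\}$ and $I:=\{i\in\ZZ:\mu(\XX\setminus\Omega_i)>0\}$. There are
a family $\{B_{i,j}\}_{i\in I}$ subordinate to $f^*$ and blocks $h_{i,j}$ such that
\[
f=g+C_0\sum_{i\in I}\sum_jh_{i,j}\quad\text{in }\cG'.
\]
Here $A$ and $C_0$ are structural, $g=0$ if $I=\ZZ$, and
$\|g\|_\infty\ls2^{\min I}$ otherwise.

If $I=\ZZ$, then $\Pi_nf\to f$ in $\cG'$, and $\Pi_nf=C_0\sum h^n_{i,j}$ is a finite
sum of blocks for the same family, with $h^n_{i,j}\to h_{i,j}$ in $L^2$ for each
$(i,j)$.
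\end{lemma}

\begin{proof}
By \eqref{e:low}, there is no ball on which $f^*=\infty$ a.e. Thus $I$ contains all
large integers, and the stopping times $\tau_i:=\tau_{\Omega_i}$, $i\in I$, increase
to $\infty$ along every path. If $k\le\tau_i$, then $B_{Q_{k-1}}$ contains a point
outside $\Omega_i$, so \eqref{e:mQ} gives
\begin{equation}\label{e:bdd}
|f_k|\ls2^i\qquad(k\le\tau_i).
\end{equation}
By martingale convergence, $F_i:=\lim_{k\to\infty}f_{k\wedge\tau_i}$ exists
$\nu$-a.e. Put $g_i(x):=\EE_xF_i$, so that $|g_i|\ls2^i$. For $P\in\cW(\Omega_i)$,
let $B_{i,P}:=B^0_P$ and $\Gamma:=\Gamma_P(\Omega_i)$, and define
\begin{align*}
C_0h_{i,P}(x)&:=\EE_x[\one_\Gamma(F_{i+1}-F_i)],\\
C_0h^n_{i,P}(x)&:=\EE_x\Big[\one_\Gamma\sum_{\tau_i\le k<\tau_{i+1}}
\one_{\cE_n}(Q_k)(f_{k+1}-f_k)\Big].
\end{align*}
The family $\{B_{i,P}\}$ is subordinate to $f^*$ by Lemma \ref{l:stop}(iii), and
both functions are supported in $B^0_P$. The inner sum runs over an interval and
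telescopes, so it is $O(2^i)$ by \eqref{e:bdd}. Each of its terms, multiplied by
$\one_\Gamma$, is a martingale difference times the indicator of a set of finite
measure in $\mathcal F_k$. Hence $h^n_{i,P}$ is a block if $C_0$ is large.

Once $B_P\subset B(x_0,n)$, the inner sum equals
$f_{n\wedge\tau_{i+1}}-f_{n\wedge\tau_i}$ on $\Gamma$. By bounded convergence,
$h^n_{i,P}\to h_{i,P}$ in $L^2$. In particular, $h_{i,P}$ is a block. For each $n$,
only finitely many $h^n_{i,P}$ are nonzero. Indeed, a node of $\cE_n$ lies in
$\cS(\Omega_i)\setminus\cS(\Omega_{i+1})$ for at most one $i$, and Lemma
\ref{l:stop}(i) then leaves finitely many $P$.

Fix $i\in I$ and $\varphi\in C^\eta_{\rm b}$. For $x$ in the support of $\varphi$,
the time $\tau_i$ is uniformly bounded below. So, for large $n$, all nodes $Q_k$
with $\tau_i\le k<n$ belong to $\cE_n$. On that support, therefore,
\[
S_nf(x)=\EE_xf_{n\wedge\tau_i}+C_0\sum_{l\ge i}\sum_Ph^n_{l,P}(x).
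\]
Integrate against $\varphi$ and let $n\to\infty$. The terms of \eqref{e:osc} form a
summable majorant independent of $n$. By \eqref{e:Sn} and density,
$f=g_i+C_0\sum_{l\ge i}\sum_Ph_{l,P}$ in $\cG'$. Take $i=\min I$, or let
$i\to-\infty$ if $I=\ZZ$.

Finally, let $I=\ZZ$. If $Q_k$ belongs to no $\cS(\Omega_i)$, then $f_k=f_{k+1}=0$
by \eqref{e:mQ}. Otherwise $\tau_i\le k<\tau_{i+1}$ for exactly one $i$. Hence
$\Pi_nf=C_0\sum h^n_{i,P}$, and the same majorant shows that $\Pi_nf\to f$.
\end{proof}

\subsection{Sharpness}

The set $\{\cN_\alpha u>1\}$ is the union of the balls $R$ with
\begin{equation}\label{e:heavy}
\int_0^\infty\cP_\alpha(\{|u|>t\};R)\,dt>1.
\end{equation}
By separability, countably many suffice. So, by the Fatou property, to estimate
$\|\one_{\{\cN_\alpha u>1\}}\|_X$ it is enough to treat finite unions of such balls.

\begin{lemma}\label{l:ext}
Let $0<\alpha<\eta$, $\Lambda:=13A_0^3$, and let $G$ be a finite union of balls
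satisfying \eqref{e:heavy}. Then there exist
\begin{itemize}
\item[\rm(a)] finitely many tight balls $R_l$ such that the $\Lambda R_l$ are
disjoint and $G\subset\bigcup_l3A_0^2\Lambda R_l$;
\item[\rm(b)] finitely many tight balls $B_{i,j}$ such that $|u|>2^i$ a.e.\ on
$B_{i,j}$ and, for each $i$, the balls $2A_0B_{i,j}$ are disjoint;
\item[\rm(c)] a sum $f$ of blocks for $\{2A_0B_{i,j}\}$, and $\alpha$-bumps
$\varphi_l\in C^\eta_{\rm b}$ on $\Lambda R_l$, such that
$\int f\varphi_l\,d\mu\gtrsim1$ for every $l$.
\end{itemize}
\end{lemma}

\begin{proof}
Vitali's lemma gives (a), with each $R_l$ satisfying \eqref{e:heavy}. It suffices
to construct (b) and (c) for one ball $R=R_l$, of radius $\rho$, with all supports
in $\Lambda R$, and then to add the resulting functions $f$.

By \eqref{e:heavy}, there are finitely many tight balls $B_a\subset R$,
$a=(i,j)$, disjoint for fixed $i$, such that $|u|>2^i$ a.e.\ on $B_a$ and
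\begin{equation}\label{e:mass}
\sum_a2^i\mu(B_a)r_a^\alpha\gtrsim\mu(R)\rho^\alpha .
\end{equation}
Since $r_a\le6A_0\rho$, we have $2A_0B_a\subset\Lambda R$.

We thin out this family twice. First, for each $i$, use Vitali's lemma to make the
balls $2A_0B_a$ disjoint. As in the proof of \eqref{e:pack}, this preserves
\eqref{e:mass}. Second, for each $n\in\ZZ$, run through the remaining balls with
$2^n\le r_a<2^{n+1}$ in order of decreasing $i$. Keep a ball if its $2A_0$-dilate
misses those of the balls already kept for this $n$. A discarded ball $B_{i',j'}$
lies in $CB_{i,j}$ for a kept ball of comparable radius with $i\ge i'$. The balls
attached in this way to $B_{i,j}$ contribute
$\ls\sum_{i'\le i}2^{i'}\mu(B_{i,j})r_{i,j}^\alpha$. So \eqref{e:mass} is again
preserved.

By \eqref{e:two}, a combination $e_a$ of $\phi^1_{B_a}$ and $\phi^2_{B_a}$ satisfies
$|e_a|\le1$, $\int e_a\,d\mu=0$, and $\int e_a\phi^1_{B_a}\,d\mu\gtrsim\mu(B_a)$.
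For signs $\xi_a=\pm1$, put
\[
f:=\sum_a\xi_a2^ie_a,\qquad
\psi:=\sum_a\xi_a(r_a/\rho)^\alpha\phi^1_{B_a}.
\]
The average of $\int f\psi\,d\mu$ over all choices of signs is $\gtrsim\mu(R)$ by
\eqref{e:mass}. Fix signs for which the integral is at least this average. By the
second thinning, $|\psi|\ls1$ and
\[
|\psi(y)-\psi(y')|\ls\sum_{n\in\ZZ}(2^n/\rho)^\alpha
\min\{1,[2^{-n}d(y,y')]^\eta\}\ls[d(y,y')/\rho]^\alpha .
\]
Thus a small constant multiple of $\psi/\mu(R)$ is the required bump.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:at}]
(i) The family is subordinate to $u:=\sup_{i,j}2^{i+1}\one_{B_{i,j}}$. Since
$\{u>2^n\}=\bigcup_{i\ge n}\bigcup_jB_{i,j}$, \eqref{e:AR} gives
$\|u\|_{WX}\ls\Theta$. Apply Lemma \ref{l:rec}.

(ii) Here $\cN_\beta f^*<\infty$ a.e., and $I=\ZZ$ because $\one_{\Omega_i}\in X$.
Apply Lemma \ref{l:dec}, and note that $\sum_j\one_{B_{i,j}}\le A\one_{\Omega_i}$
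a.e.

(iii) Apply Lemma \ref{l:ext} with $\alpha=\beta$. By \eqref{e:bump},
$f^*\gtrsim1$ on $G$. Therefore
\[
\|\one_G\|_X\ls\|f\|_{WH_X}\ls\sup_i2^i\|\one_{\bigcup_j2A_0B_{i,j}}\|_X
\ls\sup_i2^i\|\one_{\{|u|>2^i\}}\|_X\le\|u\|_{WX}.
\]
The conclusion follows by homogeneity.
\end{proof}

\begin{remark}
By Proposition \ref{p:comp}(i), parts (i) and (ii) need only the scalar case of
(H1) and $\one_\XX\notin X$; the latter also follows from (H1). So they improve
\cite[Theorem 5.5]{SYY} and the matching reconstruction statement. We do not
treat the variants of \cite[Theorem 5.2]{SYY} with unbounded atoms, or with only
the shrunken balls having bounded overlap.
\end{remark}

\section{Real Interpolation}\label{s:int}

Recall that $K(t,f;Y_0,Y_1):=\inf\{\|f^0\|_{Y_0}+t\|f^1\|_{Y_1}:f=f^0+f^1\}$, with
$\inf\emptyset=\infty$. The quasi-norm of $(Y_0,Y_1)_{\theta,q}$ is that of
$t^{-\theta}K(t,f;Y_0,Y_1)$ in $L^q((0,\infty),dt/t)$.

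\begin{theorem}\label{t:int}
Let $X_0$ and $X_1$ be {\rm BQBF} spaces on which $\mathfrak m$ and $\cN_\beta$ are
bounded. Then, uniformly in $f\in\cG'$ and $t>0$,
\[
K(t,f;H_{X_0},H_{X_1})\sim K(t,f^*;X_0,X_1).
\]
Hence, for $0<\theta<1$ and $0<q\le\infty$,
\[
(H_{X_0},H_{X_1})_{\theta,q}=\{f\in\cG':\ f^*\in(X_0,X_1)_{\theta,q}\}
\]
with equivalent quasi-norms. One may take $X_1=L^\infty$, and then
$H_{X_1}=L^\infty$.
\end{theorem}

The theorem follows from a pointwise splitting.

\begin{lemma}\label{l:split}
Let $f\in\cG'$ and $f^*\le u_0+u_1$ a.e., where $u_l\ge0$ and
$\cN_\beta(\mathfrak mu_l)<\infty$ a.e.\ for $l=0,1$. Then $f=f^0+f^1$ in $\cG'$,
with $(f^l)^*\ls\cN_\beta(\mathfrak mu_l)$ everywhere.
\end{lemma}

\begin{proof}
Put $v_l:=4\mathfrak mu_l$. If $f^*>t$ a.e.\ on a ball $B$, then one of the sets
$\{u_l>t/2\}$ occupies at least half of $B$. Thus
\begin{equation}\label{e:alt}
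v_0>t\text{ on all of }B\quad\text{or}\quad v_1>t\text{ on all of }B.
\end{equation}
Splitting each packing accordingly gives
$\cN_\beta f^*\le\cN_\beta v_0+\cN_\beta v_1$. So Lemma \ref{l:dec} applies. By
\eqref{e:alt}, its family of balls splits into one subordinate to $v_0$ and one
subordinate to $v_1$. Let $f^l$ be $C_0$ times the sum of the corresponding
blocks. Lemma \ref{l:rec} gives $(f^l)^*\ls\cN_\beta v_l$.

It remains to assign $g$ when $i_0:=\min I$ exists. In this case $f^*>2^{i_0-1}$
a.e. Apply \eqref{e:alt} to the balls $B(x_0,n)$. One index $l$ occurs infinitely
often, so $v_l>2^{i_0-1}$ everywhere. Then $g^*\ls2^{i_0}\ls\cN_\beta v_l$, and we
add $g$ to $f^l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:int}]
If $f=f^0+f^1$, then $f^*\le(f^0)^*+(f^1)^*$. The lattice property gives
$K(t,f^*;X_0,X_1)\le K(t,f;H_{X_0},H_{X_1})$. If $f^*=u_0+u_1$ with $u_l\in X_l$,
then Lemma \ref{l:split}, applied to $|u_0|$ and $|u_1|$, gives $f=f^0+f^1$ with
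$\|f^l\|_{H_{X_l}}\ls\|u_l\|_{X_l}$. This is the reverse inequality.

Both operators are bounded on $L^\infty$. If $f^*\le2^i$ a.e., then Lemma
\ref{l:dec} produces only blocks of index less than $i$, so
$\|f\|_\infty\ls2^i$. Thus $H_{L^\infty}=L^\infty$.
\end{proof}

\begin{remark}
\begin{itemize}
\item[(i)] For every BQBF space, $(X,L^\infty)_{\theta,\infty}=WX^{1/(1-\theta)}$
\cite[Theorem 6.1]{SYY}. So the case $X_1=L^\infty$, $q=\infty$ of Theorem
\ref{t:int} is the identity
$(H_X,L^\infty)_{\theta,\infty}=WH_{X^{1/(1-\theta)}}$ of \cite[Theorem 6.2]{SYY}.
By Proposition \ref{p:comp}(i), (H2) is not needed, and the scalar case of (H1)
suffices.
\item[(ii)] For Lebesgue spaces on $\mathbb R^n$, results of this kind go back to
\cite{FRS}. Theorem \ref{t:int} is a real-variable analogue of the
$K$-closedness of analytic Hardy spaces; see \cite{Pis} and, for general
lattices, \cite{Rut}.
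\end{itemize}
\end{remark}

\section{Calder\'on--Zygmund Operators}\label{s:cz}

An \emph{$\epsilon$-Calder\'on--Zygmund operator} is a bounded linear operator $T$
on $L^2$ with a complex kernel $K$ such that $|K(x,y)|\le C_K/V(x,y)$ and
\[
|K(x,y)-K(x',y)|+|K(y,x)-K(y,x')|\le\frac{C_K}{V(x,y)}
\Big[\frac{d(x,x')}{d(x,y)}\Big]^\epsilon
\quad\text{if }d(x,x')\le\frac{d(x,y)}{2A_0},
\]
for $x\ne y$. Here $Tf(x)=\int K(x,y)f(y)\,d\mu(y)$ for boundedly supported
$f\in L^2$ and a.e.\ $x$ outside the closure of its support. Such operators are
bounded on $L^p$ for $1<p<\infty$ \cite{CW}. We write $T^*1=0$ if
$\int Ta\,d\mu=0$ for all boundedly supported $a\in L^2$ of integral zero.

Our main result is the following.

\begin{theorem}\label{t:cz}
Let $0<\epsilon<\beta<\eta$, and let $X$ be a {\rm BQBF} space. Consider these
statements.
\begin{itemize}
\item[\rm(i)] $X$ satisfies Assumptions \ref{a:weak} and \ref{a:inf}.
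\item[\rm(ii)] Every $\epsilon$-Calder\'on--Zygmund operator extends from
$L^2\cap H_X$ to a bounded linear operator from $H_X$ to $WX$.
\item[\rm(iii)] Every $\epsilon$-Calder\'on--Zygmund operator with $T^*1=0$ extends
from $L^2\cap H_X$ to a bounded linear operator from $H_X$ to $WH_X$.
\end{itemize}
Then {\rm(i)} implies {\rm(ii)} and {\rm(iii)}. The extension is
$\lim_nT\Pi_nf$, the limit being taken in measure on every ball in {\rm(ii)}, and
in $\cG'$ in {\rm(iii)}. If $\cN_\beta$ is bounded on $X$, then the three
statements are equivalent.
\end{theorem}

\subsection{Sufficiency}

For a ball $B$, put $U_0(B):=B$ and $U_k(B):=2^kB\setminus2^{k-1}B$ for $k\ge1$.
Call $W\ge0$ a \emph{$q$-majorant for $B$} if, for all $k\ge0$,
\begin{equation}\label{e:maj}
\Big[\frac1{\mu(2^kB)}\int_{U_k(B)}W^{2q}\,d\mu\Big]^{1/(2q)}
\le2^{-k\epsilon}\frac{\mu(B)}{\mu(2^kB)}.
\end{equation}
The next estimate replaces all uses of vector-valued inequalities and of
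associate spaces.

\begin{proposition}\label{p:cf}
Let $X$ satisfy Assumption \ref{a:inf}, and let $q:=\max\{2,2/\vartheta\}$ with
$\vartheta$ as in Lemma \ref{l:halo}. If $\{B_{i,j}\}$ is subordinate to $u$ and
$W_{i,j}$ is a $q$-majorant for $B_{i,j}$, then
\[
\Big\|\sum_{i,j}2^iW_{i,j}\Big\|_{WX}\ls\|\cN_\epsilon u\|_{WX}.
\]
\end{proposition}

\begin{proof}
Write $a=(i,j)$ and $B_a=B(z_a,r_a)$. Assume that
$N:=\|\cN_\epsilon u\|_{WX}<\infty$, and put $O_n:=\{\cN_\epsilon u>2^n\}$. Then
$\|\one_{O_n}\|_X\le2^{-n}N$, so no ball lies in all the $O_n$. By \eqref{e:low},
for each $a$ and $k\ge0$ there is therefore a largest integer $n=n(a,k)$ with
$4A_02^kB_a\subset O_n$. It is nonincreasing in $k$. We have
\[
\sum_a2^iW_a=\sum_{n\in\ZZ}Z_n,\qquad
Z_n:=\sum_{(a,k):\,n(a,k)=n}2^iW_a\one_{U_k(B_a)},
\]
and $Z_n$ is supported in $O_n$.

Fix $n$. Let $\mathcal A$ be the set of indices $a$ occurring in $Z_n$. For
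$a\in\mathcal A$, let $k_a$ be the least $k$ with $n(a,k)=n$, and put
$\widetilde B_a:=2^{k_a}B_a$.

\emph{Step 1.} We claim that
\begin{equation}\label{e:Psi}
\Psi:=\sum_{a\in\mathcal A}2^i2^{-k_a\epsilon}
\frac{\mu(B_a)}{\mu(\widetilde B_a)}\one_{\widetilde B_a}\ls2^n .
\end{equation}
If $k_a=0$, then $4A_0B_a\not\subset O_{n+1}$, and so $2^i\ls2^n$ by \eqref{e:low}.
By bounded overlap, these terms sum to $O(2^n)$.

If $k_a\ge1$, then $2A_0\widetilde B_a\subset O_{n+1}$ and
$4A_0\widetilde B_a\not\subset O_{n+1}$. Fix a point $y$, and let $\rho$ be its
distance to $\XX\setminus O_{n+1}$. For every such $a$ with $y\in\widetilde B_a$,
the quasi-triangle inequality gives
\[
2^{k_a}r_a\le\rho\le5A_0^2\,2^{k_a}r_a .
\]
Thus $B_a\subset R:=B(y,2A_0\rho)$, $\mu(\widetilde B_a)\sim\mu(R)$, and
$2^{-k_a}\sim r_a/\rho$. The ball $R$ contains a point where
$\cN_\epsilon u\le2^{n+1}$. By \eqref{e:pack}, these terms also sum to $O(2^n)$ at
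$y$. This proves \eqref{e:Psi}.

\emph{Step 2.} We claim that
\begin{equation}\label{e:MZ}
\cM(Z_n^q)\le C_12^{nq}\quad\text{outside }O_n .
\end{equation}
Let $R$ be a ball containing a point $x\notin O_n$. Suppose that $n(a,k)=n$ and
that $2^kB_a$ meets $R$. Since $d(z_a,x)\ge4A_02^kr_a$, the radius of $R$ is
$\gtrsim2^kr_a$, and hence $\widetilde B_a\subset CR$. Let $g\ge0$ be supported in
$R$, and put $p:=(2q)'<q'$ and $\widetilde g:=[\cM(g^p)]^{1/p}$. By H\"older's
inequality and \eqref{e:maj}, for $k\ge k_a$,
\[
\int_{U_k(B_a)}W_ag\,d\mu\le2^{-k\epsilon}\mu(B_a)\inf_{\widetilde B_a}\widetilde g.
\]
Sum over $k\ge k_a$ and then over the relevant $a$. By \eqref{e:Psi} and the
boundedness of $\cM$ on $L^{q'/p}$,
\[
\int Z_ng\,d\mu\ls\int_{CR}\Psi\,\widetilde g\,d\mu
\ls2^n\mu(R)^{1/q}\|g\|_{L^{q'}}.
\]
Duality gives \eqref{e:MZ}.

\emph{Step 3.} Let $t\ge1$ and $E:=\{Z_n>t2^n\}\subset O_n$. If $C_1t^{-q}<1$, then
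$E^{[C_1t^{-q}]}\subset O_n$ by \eqref{e:MZ}, and Lemma \ref{l:halo} applies.
Otherwise $t\ls1$. Since $q\vartheta\ge2$, in both cases
\[
\|\one_{\{Z_n>t2^n\}}\|_X\ls t^{-2}2^{-n}N.
\]
For $m\in\ZZ$, we have $\sum_nZ_n\ls2^m$ outside the set
\[
O_m\cup\bigcup_{n<m}\{Z_n>2^{3(m-n)/4}2^n\}.
\]
The indicator of the $n$th set in the union has quasi-norm
$\ls2^{-(m-n)/2}2^{-m}N$. By \eqref{e:AR}, the indicator of the whole set has
quasi-norm $\ls2^{-m}N$. This proves the proposition.
\end{proof}

The following molecular estimates are standard; we include the proof.

\begin{lemma}\label{l:mol}
Let $T$ be an $\epsilon$-Calder\'on--Zygmund operator, $\epsilon<\beta$, and
$1\le q<\infty$. If $|h|\le\one_B$ and $\int h\,d\mu=0$, then $|Th|/C$ is a
$q$-majorant for $B$, with $C$ independent of $h$ and $B$. If $T^*1=0$, the same
holds for $(Th)^*/C$.
\end{lemma}

\begin{proof}
Let $B=B(z,r)$. For $2^{k-1}<4A_0^2$, use the boundedness of $T$ and $\cM$ on
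$L^{2q}$. For $D:=d(x,z)\ge2A_0r$, cancellation and the kernel estimate give
\begin{equation}\label{e:tail}
|Th(x)|\ls\frac{\mu(B)}{V(z,x)}\Big(\frac rD\Big)^\epsilon .
\end{equation}
This proves the first assertion. In particular,
$\int_{U_k(B)}|Th|\,d\mu\ls2^{-k\epsilon}\mu(B)$ for all $k$.

Now let $T^*1=0$ and $D\ge4A_0^2r$. By \eqref{e:ann}, it suffices to bound
$|\int\varphi\,Th\,d\mu|$ by the right side of \eqref{e:tail} when $\varphi$ is a
$\beta$-bump on $R=B(x,\rho)$. If $\rho\le D/(2A_0)$, apply \eqref{e:tail} at the
points of $R$. Otherwise $\mu(R)\gtrsim V(z,x)$, and
\[
\Big|\int[\varphi-\varphi(z)]\,Th\,d\mu\Big|
\ls\frac{\mu(B)}{\mu(R)}\sum_{k\ge0}2^{-k\epsilon}\min\{1,(2^kr/\rho)^\beta\}
\ls\frac{\mu(B)}{\mu(R)}\Big(\frac r\rho\Big)^\epsilon .\qedhere
\]
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{t:cz}]
Assume (i), and let $f\in H_X$. Then $\cN_\beta f^*\le\cN_\epsilon f^*<\infty$ a.e.
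Since $\one_\XX\notin X$, Lemma \ref{l:dec} applies with $I=\ZZ$. Let $h_a$ and
$h^n_a$ be its blocks. Write $\mathcal Th:=|Th|$ for (ii), and
$\mathcal Th:=(Th)^*$ for (iii). By Lemma \ref{l:mol}, Proposition \ref{p:cf}, and
Assumption \ref{a:weak},
\begin{equation}\label{e:any}
\Big\|\sum_a\mathcal T\widetilde h_a\Big\|_{WX}\ls\|f\|_{H_X}
\quad\text{for every choice of blocks $\widetilde h_a$ for this family}.
\end{equation}
Therefore $\widetilde Tf:=C_0\sum_aTh_a$ converges absolutely a.e.\ in case (ii).
In case (iii), it converges in $\cG'$, because $\sum_a(Th_a)^*$ is finite at some
point. In both cases, \eqref{e:any} gives the required bound for $\widetilde Tf$.
It remains to show that $\widetilde T$ is linear and extends $T$.

Put $e_a^n:=h_a^n-h_a$. We claim that $\sum_a\mathcal Te^n_a\to0$ in measure on
every ball $R$. If not, there is a $\lambda>0$ such that, for infinitely many $n$,
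this sum exceeds $3\lambda$ on a subset of $R$ of measure greater than $3\lambda$.
For each fixed $a$, we have $\mathcal Te_a^n\to0$ in $L^2$. Hence, given a finite
set $J$ of indices, there are an $n$ and a finite set $J'$ disjoint from $J$ with
\[
\mu\Big(\Big\{x\in R:\sum_{a\in J'}\mathcal Te^n_a(x)>\lambda\Big\}\Big)>\lambda .
\]
By induction, we obtain disjoint finite sets $J_1,J_2,\dots$ and integers
$n_1,n_2,\dots$ with this property. Apply \eqref{e:any} with
$\widetilde h_a:=e_a^{n_l}/2$ for $a\in J_l$, and $\widetilde h_a:=0$ for all other
$a$. The series in \eqref{e:any} is finite a.e., so
$\sum_{a\in J_l}\mathcal Te_a^{n_l}\to0$ a.e.\ as $l\to\infty$. This contradiction
proves the claim.

In case (ii), it follows that $T\Pi_nf\to\widetilde Tf$ in measure on balls. In
case (iii), it follows that $\inf_{B(x_0,1)}(T\Pi_nf-\widetilde Tf)^*\to0$, and so
$T\Pi_nf\to\widetilde Tf$ in $\cG'$. Thus $\widetilde T$ is linear.

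If also $f\in L^2$, then
$|\Pi_nf|\ls\sum_i2^i\one_{\Omega_i}\ls f^*\ls\cM f$ a.e. So $\Pi_nf$ is bounded in
$L^2$ and converges to $f$ in $\cG'$, hence weakly in $L^2$. Therefore
$T\Pi_nf\to Tf$ weakly in $L^2$, and $\widetilde Tf=Tf$.
\end{proof}

\subsection{Necessity}

We first record a paraproduct estimate for the splines. The summation in the
size estimate is a version of an argument in \cite{AH}.

\begin{lemma}\label{l:para}
Let $b\in L^2$ satisfy $\inf_c\int_B|b-c|^2\,d\mu\le\mu(B)$ for all balls $B$. For
a finite set $\cE$ of nodes, put
\[
T_\cE g:=\sum_{Q\in\cE}m_Q(g)\,D_Qb .
\]
Then $T_\cE$ is an $\eta$-Calder\'on--Zygmund operator with $T_\cE^*1=0$. Its
kernel constant and its norm on $L^2$ are bounded by structural constants.
\end{lemma}

\begin{proof}
The cancellation is clear. Let $k_0$ be the lowest level in $\cE$. We have
$T_\cE g(x)=\EE_x\sum_k\one_\cE(Q_k)g_k(b_{k+1}-b_k)$. By Jensen's inequality and
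orthogonality,
\[
\|T_\cE g\|_2^2\le\sum_{k\ge k_0}\int|g_k|^2|b_{k+1}-b_k|^2\,d\nu .
\]
Since $b_l$ is the conditional expectation of $b(x)$ given $\mathcal F_l$, the
conditional expectation of $\sum_{l\ge k}|b_{l+1}-b_l|^2$ given $\mathcal F_k$ is
at most $m_{Q_k}(|b-m_{Q_k}(b)|^2)\ls1$. Stopping at the first $k\ge k_0$ with
$|g_k|>\lambda$, we get
\[
\sum_{k\ge k_0}\int_{\{|g_k|>\lambda\}}|b_{k+1}-b_k|^2\,d\nu
\ls\nu\Big(\sup_k|g_k|>\lambda\Big)\le\mu(\{C\cM g>\lambda\}).
\]
Integration against $2\lambda\,d\lambda$ gives $\|T_\cE g\|_2\ls\|g\|_2$.

The kernel is $\sum_{Q\in\cE}D_Qb(x)s_Q(y)/\mu_Q$. For a child $Q'$ of $Q$, we have
$|m_{Q'}(b)-m_Q(b)|\ls1$. So $D_Qb$, like $s_Q$, is bounded and $\eta$-H\"older at
scale $\delta^{k(Q)}$. At a given $(x,y)$, each level $k$ has boundedly many
nonzero terms. For these, $\delta^k\gtrsim d(x,y)$ and
$\mu_Q\sim v_k:=\mu(B(x,\delta^k))\gtrsim V(x,y)$. The regularity estimates follow
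by summing a geometric series.

For the size estimate, note that a node giving a nonzero term has two children.
Their centers are $\delta^{k+1}$-separated and lie in $B_Q^0$, so one of them is at
distance $\sim\delta^k$ from $x$. A small ball about this center has measure
$\sim v_k$ and lies in $B(x,\delta^{k-N})\setminus B(x,\delta^{k+N})$, where $N$ is
structural. Hence $1/v_k\ls1/v_{k+N}-1/v_{k-N}$. The sum of the right sides over
all $k$ with $\delta^k\gtrsim d(x,y)$ telescopes and is $\ls1/V(x,y)$.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{t:cz}]
Suppose that $\cN_\beta$ is bounded on $X$ and that (ii) or (iii) holds.

\emph{Step 1: a uniform bound.} The $\epsilon$-Calder\'on--Zygmund operators with
$T^*1=0$ form a Banach space under $\|T\|:=\|T\|_{L^2\to L^2}+C_K$, with $C_K$ the
best kernel constant. Since $|Tf|\ls(Tf)^*$ a.e., this space is the union over
$n\ge1$ of the sets
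\[
\{T:\ \|Tf\|_{WX}\le n\|f\|_{H_X}\text{ for all }f\in L^2\cap H_X\}.
\]
They are closed, by the Fatou property of $WX$. Baire's theorem and the
quasi-triangle inequality give, for all such $T$,
\begin{equation}\label{e:unif}
\|Tf\|_{WX}\ls\|T\|\,\|f\|_{H_X}\qquad(f\in L^2\cap H_X).
\end{equation}

\emph{Step 2: Assumption \ref{a:weak}.} Let $u\in X$, and take $G$, $R_l$, $f$, and
$\varphi_l$ from Lemma \ref{l:ext} with $\alpha=\epsilon$. By \eqref{e:low}, the
family $\{2A_0B_{i,j}\}$ is subordinate to $C\cN_\beta u$. Lemma \ref{l:rec} gives
\[
\|f\|_{H_X}\ls\|\cN_\beta\cN_\beta u\|_X\ls\|u\|_X .
\]
Using \eqref{e:two}, put
\[
\psi_l:=(\chi_{R_l}-c'_l\phi^1_{R_l})+\sqrt{-1}\,(\chi_{R_l}-c''_l\phi^2_{R_l}),
\]
where $c_l',c_l''\sim1$ are chosen to make both brackets have integral zero. At
each point of $R_l$, one bracket equals $1$. So $|\psi_l|\ge1$ on $R_l$. Define
$Tg:=\sum_l\psi_l\int g\varphi_l\,d\mu$.

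The $l$th term of the kernel is supported in $\Lambda R_l\times\Lambda R_l$. It has
size $O(1/\mu(R_l))$ and is $\epsilon$-H\"older in both variables at the scale of
$R_l$. As the balls $\Lambda R_l$ are disjoint, $\|T\|\ls1$. Also $T^*1=0$, and
$|Tf|\gtrsim1$ on $\bigcup R_l$. By \eqref{e:low} and \eqref{e:unif},
\[
\|\one_G\|_X\ls\|\cN_\beta\one_{\bigcup R_l}\|_X\ls\|\one_{\bigcup R_l}\|_X
\ls\|Tf\|_{WX}\ls\|u\|_X .
\]
Assumption \ref{a:weak} follows by homogeneity.

\emph{Step 3: Assumption \ref{a:inf}.} Let $E$ be bounded and $t\in(0,1)$. Put
$\Omega:=E^{[t]}$ and $\Omega':=\Omega^{[c_2]}$, where $c_2$ is a small structural
constant. These are open sets of finite measure, and
$\Omega\subset\Omega'\subset E^{[c_1c_2t]}$.

Each $P\in\cW(\Omega')$ has a parent $Q$ whose ball contains a point outside
$\Omega'$. Hence $\int_\Omega s_P\,d\mu\le c_2\mu(B_Q)\le\mu_P/2$, and
\[
\lambda_P:=\int_\Omega s_P\,d\mu\Big/\int_{\XX\setminus\Omega}s_P\,d\mu\le1.
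\]
By Lemma \ref{l:stop}, the function
\[
f(x):=\sum_{P\in\cW(\Omega')}\PP_x(\Gamma_P(\Omega'))
\big[\one_\Omega(x)-\lambda_P\one_{\XX\setminus\Omega}(x)\big]
\]
is a sum of blocks, all with $i=0$, for a family subordinate to
$2\cdot\one_{\Omega'}$. Moreover, $|f|\le\one_{\Omega'}$ a.e., and $f=1$ on $\Omega$.
Lemma \ref{l:rec} gives $\|f\|_{H_X}\ls\|\one_{\Omega'}\|_X$.

Let $b:=\log^+(t^{-1}\cM\one_E)$. It is bounded, vanishes outside $\Omega$, and
equals $\log(1/t)$ a.e.\ on $E$. The Coifman--Rochberg inequality \cite{CR}, whose
proof uses only doubling and the weak $(1,1)$ bound, says that
$\mu(B)^{-1}\int_B(\cM\one_E)^{1/2}d\mu\ls\inf_B(\cM\one_E)^{1/2}$. The same then
holds for $e^{b/2}$, and consequently
\begin{equation}\label{e:blo}
\frac1{\mu(B)}\int_B\Big(b-\inf_Bb\Big)^2d\mu\ls1\quad\text{for all balls }B.
\end{equation}
By Lemma \ref{l:para}, the operators $T_n:=T_{\cE_n\cap\cS(\Omega)}$ satisfy
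$\|T_n\|\ls1$ and $T_n^*1=0$.

Since $m_Q(f)=1$ for $Q\in\cS(\Omega)$, Lemma \ref{l:stop}(i) shows that, for each
$x$ and all large $n$,
\[
T_nf(x)=\EE_x\sum_{\tau_\Omega\le k<n}(b_{k+1}-b_k)
=S_nb(x)-\EE_xb_{n\wedge\tau_\Omega}.
\]
If $k\le\tau_\Omega$, then $b$ vanishes somewhere in $B_{Q_{k-1}}$, so $b_k\ls1$ by
\eqref{e:blo}. Also $S_nb\to b$ at Lebesgue points. Thus
$\liminf_nT_nf\ge\log(1/t)-C$ a.e.\ on $E$. The Fatou property and
\eqref{e:unif} give
\[
[\log(1/t)-C]\,\|\one_E\|_X\le C'\|\one_{E^{[c_1c_2t]}}\|_X ,
\]
with $C$ and $C'$ independent of $E$ and $t$. A sufficiently small $t$ yields
Assumption \ref{a:inf}. The proof of Theorem \ref{t:cz} is complete.
\end{proof}

\begin{remark}
\begin{itemize}
\item[(i)] By Proposition \ref{p:comp}, (H1) implies Assumption \ref{a:inf}, and
the scalar case of (H3) implies Assumption \ref{a:weak}. So the extensions in
\cite[Theorems 7.4 and 7.6]{SYY} exist without (H2) and (H4). They are unique
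whenever $L^2\cap H_X$ is dense in $H_X$, as it is under the hypotheses of
\cite[Theorem 7.4]{SYY}.
\item[(ii)] By Lemma \ref{l:dom}, the hypothesis used for necessity holds if $\cM$
is bounded on $X^{1/s_\beta}$.
\item[(iii)] We have $W(WX)=WX$ and $\|\one_E\|_{WX}=\|\one_E\|_X$, so the theorem
can be applied to $WX$. Suppose that $\cN_\beta$ is bounded on $WX$. Then all
$\epsilon$-Calder\'on--Zygmund operators with $T^*1=0$ are bounded on $WH_X$ if and
only if $\cN_\epsilon$ is bounded on $WX$ and Assumption \ref{a:inf} holds.
\end{itemize}
\end{remark}

\section{Applications}\label{s:app}

By Proposition \ref{p:comp}, our hypotheses hold for all the spaces considered in
\cite[Section 8]{SYY}. We now describe two classes where the new conditions give
more.

\subsection{Weighted Lebesgue Spaces}

Let $w$ belong to the Muckenhoupt class $A_\infty=\bigcup_{r>1}A_r$, and let
$L^p_w:=L^p(w\,d\mu)$.

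\begin{theorem}\label{t:w}
Let $0<p\le1$, $0<\epsilon<\beta<\eta$, $w\in A_\infty$, and $X=L^p_w$. Suppose that
\begin{equation}\label{e:w}
\Big[\frac{\mu(B)}{\mu(R)}\Big(\frac{\diam B}{\diam R}\Big)^\epsilon\Big]^p
\ls\frac{w(B)}{w(R)}\quad\text{for all balls }B\subset R.
\end{equation}
Then {\rm(ii)} and {\rm(iii)} of Theorem \ref{t:cz} hold, and $X$ satisfies the
hypotheses of Theorem \ref{t:at}{\rm(i)--(ii)} and of Theorem \ref{t:int}.
Conversely, if $\cN_\beta$ is bounded on $X$, then each of {\rm(ii)} and
{\rm(iii)} of Theorem \ref{t:cz} implies \eqref{e:w}.
\end{theorem}

\begin{proof}
Choose $r>1$ with $w\in A_r$. The vector-valued maximal inequality holds on $L^r_w$
(see the proof of \cite[Theorem 8.3]{SYY}). So $\mathfrak m$ is bounded on $X$, and
Assumption \ref{a:inf} holds by Proposition \ref{p:comp}(iii).

The measure $w\,d\mu$ is doubling. Hence \eqref{e:w}, Lemma \ref{l:dom}, and the
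weak $(1,1)$ bound for $\cM_w$ give Assumption \ref{a:weak}. By \eqref{e:dim},
$\pi_\beta(B,R)\ls\pi_\epsilon(B,R)^{(\omega+\beta)/(\omega+\epsilon)}$. Therefore
$\cN_\beta u\ls[\cM_w(|u|^s)]^{1/s}$ with $s=p(\omega+\epsilon)/(\omega+\beta)<p$,
and $\cN_\beta$ is bounded on $X$ and on $WX$.

Conversely, $\cN_\epsilon\one_B\ge\pi_\epsilon(B,R)$ on $R$. So Assumption
\ref{a:weak} implies \eqref{e:w}.
\end{proof}

\begin{remark}
The critical case in \cite[Theorem 8.3(iii)]{SYY} is $w\in A_1$ and
$p=\omega/(\omega+\epsilon)$, which implies \eqref{e:w}. On $\mathbb R^n$, where
$\eta$ can be taken close to $1$ \cite{HT}, condition \eqref{e:w} reads
$w(\lambda B)\ls\lambda^{p(n+\epsilon)}w(B)$ for $\lambda\ge1$. The role of the
doubling exponent in weighted Hardy spaces, as distinct from the Muckenhoupt
index, was recognized by Str\"omberg and Torchinsky \cite{ST}.

Let $w(x)=|x_1|^a$ with $0<a\le\epsilon$. Since $w(B(x,r))\sim r^n(|x_1|+r)^a$,
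condition \eqref{e:w} holds exactly when $p\ge(n+a)/(n+\epsilon)$. By Lemma
\ref{l:dom}, $\cN_\beta$ is bounded on $L^p_w$ for $p>(n+a)/(n+\beta)$. So the
operator bounds hold at $p=(n+a)/(n+\epsilon)$ and fail just below it.

On the other hand, $\cM$ is bounded on $L^{p/t}_w$ only if $t<p/(1+a)$. If
$a=\epsilon>1/n$ and $p=1$, this forces $p_-<n/(n+1)$. Then (H1) fails for every
$\eta\le1$, even in its scalar form, while our theorems on atoms, interpolation,
and operators all apply.
\end{remark}

\subsection{Orlicz Spaces}

Let $\Psi:[0,\infty)\to[0,\infty)$ be convex and vanish exactly at $0$. Put
$\Phi(t):=\Psi(t^p)$, and let $L^\Phi$ have the quasi-norm
$\inf\{\lambda>0:\int\Phi(|f|/\lambda)\,d\mu\le1\}$. In contrast to
\cite[Subsection 8.3]{SYY}, we impose no upper growth condition.

\begin{theorem}
If $p>\omega/(\omega+\beta)$, then $X=L^\Phi$ satisfies the hypotheses of Theorem
\ref{t:at}{\rm(i)--(ii)} and of Theorem \ref{t:int}.
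\end{theorem}

\begin{proof}
Take $t\in(s_\beta,p)$ and put $\Xi(\lambda):=\Psi(\lambda^{p/t})$, so that
$X^{1/t}=L^\Xi$. The function $\lambda^{-p/t}\Xi(\lambda)$ is nondecreasing, and
$p/t>1$. The weak $(1,1)$ bound therefore gives
\[
\int\Xi(\cM g)\,d\mu\ls\int|g|\int_0^{2|g|}\frac{d\Xi(\lambda)}\lambda\,d\mu
\ls\int\Xi(2|g|)\,d\mu .
\]
So $\cM$ is bounded on $X^{1/t}$, and Proposition \ref{p:comp}(i) applies. Finally,
$\one_\XX\notin X$ because $\mu(\XX)=\infty$.
\end{proof}

\begin{remark}
For $\Phi(t)=e^{t^p}-1$, we have $\|\one_E\|_X=[\log(1+1/\mu(E))]^{-1/p}$. Since
$\mu(E^{[\kappa]})\ls\mu(E)/\kappa$, letting $\mu(E)\to0$ shows that Assumption
\ref{a:inf} fails. By Proposition \ref{p:comp}(iii), the vector-valued inequality
then fails on every convexification of $X$. By Theorem \ref{t:cz}, some
Calder\'on--Zygmund operator is unbounded from $H_X$ to $WX$. Thus the atomic and
interpolation theories hold for spaces on which the theory of singular integrals
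breaks down.
\end{remark}

\end{document}
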